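\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{thmmain}{Theorem~\ref{t:main}}
\newtheorem*{thmconst}{Theorem~\ref{t:const}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vol}{\mathrm{Vol}}

\begin{document}

\title{Supermodular Radon Measures \\
\large A Short Proof of a Characterization of Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fradelizi, Langharst, Madiman and Zvavitch proved that a Radon measure $\mu$ on $\R^n$
which is supermodular for Minkowski addition of convex bodies is proportional to volume.
Their argument smooths the measure and then differentiates. In this note, we show that a
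single choice of the three bodies gives $\mu(K)\leq\mu(K+x)$ for every convex body $K$ and
every $x$, after which it only remains to count cubes. The proof needs just three of the
four terms in the supermodularity inequality. The same choice also identifies the measures
that are supermodular up to a constant factor.
\end{abstract}

\tableofcontents

\section{Introduction}
{\renewcommand{\thefootnote}{}\footnotetext{Keywords: Minkowski sum, supermodularity,
Lebesgue measure, weighted Brunn-Minkowski theory.

Mathematics Subject Classification 2020 - Primary: 52A20, Secondary: 28A75, 52A39.}}
Weighted Brunn-Minkowski theory asks which properties of the volume $\vol_n$ on $\R^n$ are
shared by other measures. Many of these properties involve the \textit{Minkowski sum}
$K+L=\{y+z:y\in K,\,z\in L\}$. Throughout, a \textit{convex body} is a compact, convex set
with interior points, $B_2^n$ is the closed Euclidean unit ball, and a \textit{Radon measure}
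is a regular Borel measure that is finite on compact sets. We are concerned with the
following property.

\begin{defn}
A Radon measure $\mu$ on $\R^n$ is called supermodular over convex bodies when
\begin{equation}\label{eq:super}
\mu(A+B)+\mu(A+C)\leq\mu(A)+\mu(A+B+C)
\end{equation}
holds for all convex bodies $A,B,C\subset\R^n$.
\end{defn}

M. Fradelizi, M. Madiman, A. Marsiglietti and A. Zvavitch \cite[Theorem 4.5]{FMMZ18} proved
that $\vol_n$ satisfies \eqref{eq:super}. The converse is due to M. Fradelizi, D. Langharst,
M. Madiman and A. Zvavitch \cite[Theorem 3.2]{FLMZ}, and our purpose is to give a simpler
proof of it.

\begin{thmmain}
In every dimension $n\geq1$, a Radon measure $\mu$ on $\R^n$ that is supermodular over convex
bodies equals $c\,\vol_n$ for some $c\geq0$.
\end{thmmain}

The proof in \cite{FLMZ} first convolves $\mu$ with a mollifier. Lebesgue's differentiation
theorem then yields a four-point inequality for the smoothed density. Differentiating that
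inequality shows that the density is affine, hence constant, and a weak limit leads back
to $\mu$. The key lemma there arose from comments of D. Malicet. Two other derivations,
through mixed measures, are indicated in \cite[Section 3.2]{FLMZ}, and both also rest on
smoothing and differentiation. We know of no other proof. Smoothing and differentiation are
likewise the tools of G. Saracco and G. Stefani \cite{SS24}, who showed that a weighted
perimeter that is monotone on nested convex bodies has a constant weight.

We work with $\mu$ itself. Suppose for a moment that single points were allowed in
\eqref{eq:super}. Then the choice $A=\{a\}$, $B=K-a$, $C=\{x\}$ would give
\[
\mu(K)+\mu(\{a+x\})\leq\mu(\{a\})+\mu(K+x).
\]
The point $a$ is at our disposal, so we may take $\mu(\{a\})=0$. Thus no translation lowers
the measure of $K$, and since translations can be undone, none changes it. To stay among
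convex bodies, we replace the two points by small balls.

The closest precedent for this step is in \cite[Appendix C]{FLMZ}. There, after atoms have
been ruled out, \eqref{eq:super} is applied to two points and a small centered ball. This
spreads infinite density from one point to all points, as part of a proof that $\mu$ is
absolutely continuous. Our observation is that one point of mass zero serves for all bodies
$K$ at once, and that the substitution then proves the whole theorem.

Since we never pass to a density, the argument tolerates a loss in \eqref{eq:super}. This
gives the following extension, which we have not seen elsewhere.

\begin{thmconst}
Fix $M\geq1$. A Radon measure $\mu$ on $\R^n$ satisfies
\[
\mu(A+B)+\mu(A+C)\leq M\big(\mu(A)+\mu(A+B+C)\big)
\]
for all convex bodies $A,B,C$ if and only if $c\,\vol_n\leq\mu\leq Mc\,\vol_n$ for some
$c\geq0$.
\end{thmconst}

The note is arranged as follows. Section~\ref{sec:main} contains the complete proof of
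Theorem~\ref{t:main} and depends on nothing else in the note. Section~\ref{sec:const} treats
Theorem~\ref{t:const}. Appendix A, which is independent of both, shortens the derivation of
the Fenchel-type inequality of \cite{FLMZ}.

\section{From supermodularity to volume}\label{sec:main}

By a \textit{dyadic cube} we mean a set $2^{-k}(m+[0,1)^n)$, where $k\geq0$ is an integer and
$m\in\Z^n$. Every open set is a countable disjoint union of dyadic cubes, namely the maximal
ones that it contains.

\begin{thm}\label{t:main}
In every dimension $n\geq1$, a Radon measure $\mu$ on $\R^n$ that is supermodular over convex
bodies equals $c\,\vol_n$ for some $c\geq0$.
\end{thm}

\begin{proof}
\textit{Step 1: translates have equal measure.} The uncountable set $B_2^n$ has finite
measure, so it contains a point $a$ with $\mu(\{a\})=0$. Given a convex body $K$, a vector
$x\in\R^n$ and $\epsilon>0$, consider the convex bodies
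\[
A=a+\epsilon B_2^n,\qquad B=K-a,\qquad C=x+\epsilon B_2^n.
\]
We have $K\subset A+B$, so \eqref{eq:super} and $\mu(A+C)\geq0$ give
\begin{equation}\label{eq:key}
\mu(K)\leq\mu(A+B)\leq\mu(a+\epsilon B_2^n)+\mu(K+x+2\epsilon B_2^n).
\end{equation}
As $\epsilon\downarrow0$, the two compact sets on the right decrease to $\{a\}$ and to $K+x$.
Hence $\mu(K)\leq\mu(K+x)$. Applying this to $K+x$ and $-x$, we get $\mu(K+x)=\mu(K)$.

\textit{Step 2: counting cubes.} The cube $x+[0,r)^n$ is the increasing union of the convex
bodies $x+[0,t]^n$, $0<t<r$, so by Step 1 its measure does not depend on $x$. Put
$c=\mu([0,1)^n)$. Since $[0,1)^n$ splits into $2^{kn}$ dyadic cubes of side $2^{-k}$, every
dyadic cube of that side has measure $c\,2^{-kn}$. Therefore $\mu$ and $c\,\vol_n$ agree on
dyadic cubes, hence on open sets, and hence, by regularity, on all Borel sets.
\end{proof}

Step 2 is the textbook argument for the uniqueness of Lebesgue measure, see
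\cite[Theorem 2.20]{Rud87}. It is included to keep the proof self-contained.

\begin{rem}
The term $\mu(A+C)$ was discarded, so the weaker inequality
\[
\mu(A+B)\leq\mu(A)+\mu(A+B+C)
\]
already forces $\mu=c\,\vol_n$. It is even enough to assume it when $A$, $B$ and $C$ are cubes
with sides parallel to the axes. Indeed, $[-1,1]^n$ can replace $B_2^n$ in Step 1, and Step 2
uses only such cubes $K$.
\end{rem}

\section{Supermodularity up to a constant}\label{sec:const}

We now follow a multiplicative constant through the two steps above.

\begin{thm}\label{t:const}
Fix $M\geq1$. A Radon measure $\mu$ on $\R^n$ satisfies
\begin{equation}\label{eq:superM}
\mu(A+B)+\mu(A+C)\leq M\big(\mu(A)+\mu(A+B+C)\big)
\end{equation}
for all convex bodies $A,B,C$ if and only if $c\,\vol_n\leq\mu\leq Mc\,\vol_n$ for some
$c\geq0$.
\end{thm}

\begin{proof}
Assume \eqref{eq:superM}. Then \eqref{eq:key} holds with its right-hand side multiplied by
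$M$, and so $\mu(K)\leq M\mu(K+x)$ for every convex body $K$ and every $x$. For a dyadic cube
$Q$, write $\rho(Q)=\mu(Q)/\vol_n(Q)$. Taking increasing unions as in Step 2, we find that
$\rho(P)\leq M\rho(Q)$ whenever the dyadic cubes $P$ and $Q$ have the same side. The same
inequality follows for any two dyadic cubes: cut both into dyadic cubes of a common side, and
note that $\rho$ of a cube is the average of $\rho$ over its pieces. With $c=\inf_Q\rho(Q)$,
we obtain $c\,\vol_n\leq\mu\leq Mc\,\vol_n$ on dyadic cubes. These bounds pass to open sets by
additivity and to Borel sets by regularity.

Conversely, assume the two bounds. Since $\vol_n$ satisfies \eqref{eq:super} by
\cite[Theorem 4.5]{FMMZ18}, we have
\begin{align*}
\mu(A+B)+\mu(A+C)&\leq Mc\,\big(\vol_n(A+B)+\vol_n(A+C)\big)\\
&\leq Mc\,\big(\vol_n(A)+\vol_n(A+B+C)\big)\\
&\leq M\big(\mu(A)+\mu(A+B+C)\big).\qedhere
\end{align*}
\end{proof}

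\begin{rem}
Consequently, a non-zero Radon measure satisfies \eqref{eq:superM} for some $M$ exactly when
it has a density $\varphi$ that is bounded and bounded away from zero. The best constant is
then $\operatorname{ess\,sup}\varphi/\operatorname{ess\,inf}\varphi$. In particular, no
constant works for a probability measure, such as the Gaussian measure.
\end{rem}

\section{Appendix A: the Fenchel-type inequality}

Another principal result of \cite{FLMZ}, Theorem 2.9 there, extends an inequality of
W. Fenchel \cite{Fen36} to $s$-concave measures. It is obtained by computing a Hessian
determinant, locating the roots of a quadratic polynomial and applying the
arithmetic-geometric mean inequality. We point out that concavity along one ray is enough.

Let $\mathcal{C}$ be a family of convex sets containing the origin that is closed under
Minkowski sums and dilations. Let $\mu$ be $s$-concave on $\mathcal{C}$, where $s\in[0,1)$.
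This means that $\mu^s$ (or $\log\mu$, if $s=0$) is concave under Minkowski combinations of
sets in $\mathcal{C}$ of positive measure. Fix $A,B,C\in\mathcal{C}$ with $0<\mu(A)<\infty$.
The mixed measures are the first and second derivatives of $\mu(A+uB+vC)$ at $u=v=0$. We take
their existence to mean that, as $u,v\to0^+$,
\begin{align*}
\mu(A+uB+vC)={}&\mu(A)+u\,\mu(A;B)+v\,\mu(A;C)+uv\,\mu(A;B,C)\\
&+\frac{u^2}{2}\,\mu(A;B,B)+\frac{v^2}{2}\,\mu(A;C,C)+o(u^2+v^2).
\end{align*}
Second-order differentiability of this kind is implicit in the Hessian argument of
\cite{FLMZ}.

\begin{prop}[{\cite[Theorem 2.9]{FLMZ}}]
In this setting, if $\mu(A;B)$ and $\mu(A;C)$ are positive, then
\[
\frac{\mu(A)\,\mu(A;B,C)}{\mu(A;B)\,\mu(A;C)}\leq 2(1-s)-\frac{\mu(A)}{2}
\left(\frac{\mu(A;B,B)}{\mu(A;B)^2}+\frac{\mu(A;C,C)}{\mu(A;C)^2}\right).
\]
\end{prop}

\begin{proof}
Put $L=\mu(A;B)^{-1}B+\mu(A;C)^{-1}C$ and $h(t)=\mu(A+tL)$. Then
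$h(t)=\mu(A)+2t+qt^2/2+o(t^2)$, where
\[
q=\frac{\mu(A;B,B)}{\mu(A;B)^2}+\frac{2\,\mu(A;B,C)}{\mu(A;B)\,\mu(A;C)}
+\frac{\mu(A;C,C)}{\mu(A;C)^2}.
\]
Because $A$ and $L$ are convex, the function $h^s$ (or $\log h$) is concave, so the
coefficient of $t^2$ in its expansion is at most zero. That coefficient is a positive multiple
of $\mu(A)q-4(1-s)$. Thus $\mu(A)q\leq4(1-s)$, which is the claim.
\end{proof}

The one-variable estimate here is Minkowski's second inequality for $s$-concave measures
\cite[Proposition 2.5]{FLMZ}. Our only addition is to apply it to the normalized sum $L$.

\end{document}
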